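\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defini}[theo]{Definition}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hQ}{\widehat{\Q}}
\newcommand{\hR}{\widehat{\R}}
\newcommand{\Bf}{{\mathfrak B}}
\newcommand{\Af}{{\mathfrak A}}
\newcommand{\mf}{{\mathfrak m}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Yy}{{\mathcal Y}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
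\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Bandwidth and dimension]{Total bandwidth and fractal dimension of the Kohmoto butterfly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of the Kohmoto butterfly as a subset of the plane.
For every nonzero coupling, its Hausdorff and box-counting dimensions are both $1+\theta/2$, where $\theta$ is the critical exponent of a series built from the total bandwidths of the periodic operators.
The dimension lies strictly between $3/2$ and $2$.
It tends to $2$ at weak coupling and to $3/2$ at strong coupling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
\label{sect-Intro}

The {\em Kohmoto model} \cite{KKT83} with coupling $V\in\R\setminus\{0\}$ assigns to each frequency $\alpha\in[0,1]$ the Schr\"odinger operator
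\[
(H_{\alpha,V}f)(n)=f(n+1)+f(n-1)+V\chi_{[1-\alpha,1)}(n\alpha \bmod 1)\,f(n)
\]
on $\ell^2(\Z)$. We write $\sigma_\alpha=\sigma_\alpha(V)$ for its spectrum.
For a reduced fraction $\alpha=p/q$, this set is a union of $q$ disjoint intervals, the {\em bands}.
For irrational $\alpha$, the operator is a Sturmian Hamiltonian, and $\sigma_\alpha$ is a Cantor set of zero Lebesgue measure \cite{BIST89}.
Drawing all periodic spectra in one picture, as in \cite{OK85}, produces the {\em Kohmoto butterfly}
\[
\Bf_V:=\overline{\big\{(r,E)\,:\,r\in\Q\cap[0,1],\ E\in\sigma_r(V)\big\}}\subseteq\R^2 .
\]
The map $\alpha\mapsto\sigma_\alpha$ is continuous in the Hausdorff metric at every irrational point, see \cite{BIT91} and the quantitative version \cite[thm.~1.2]{BBT24}.
Hence the fibre of $\Bf_V$ over an irrational $\alpha$ is exactly $\sigma_\alpha$.

Much is known about the dimension of a single fibre.
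The golden mean is treated for all couplings in \cite{DGY16}.
At large coupling, the band hierarchy of \cite{Ray95} leads to dimension formulas for all irrational frequencies \cite{LQW14}, and the dimension is almost surely constant \cite{DG15}.
Recent work valid for all couplings includes the band hierarchy \cite{BBL26}, almost sure constancy among frequencies of bounded type \cite{JL26}, and an invariant cone field for the trace maps \cite{ICF26}.

The butterfly as a whole is less well understood.
It is commonly described as a fractal, and its fractal structure is named as a subject for further study in \cite{Bec26,BBL26}.
To our knowledge, its dimension has not been determined for any coupling.
We answer the following questions.
\begin{enumerate}[(Q1)]
\item What are the Hausdorff dimension $\dim_H$ and the box-counting dimension $\dim_B$ of the butterfly, and do they agree? -- Theorem~\ref{theo-Dimension}
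\item How small and how large can the dimension be? -- Theorem~\ref{theo-Range}
\item How fast does the total bandwidth decay on average over the rationals? -- Theorem~\ref{theo-Pole}
\end{enumerate}

The {\em total bandwidth} $|\sigma_r|$ is the Lebesgue measure of $\sigma_r$.
Summing over reduced fractions, we define the {\em bandwidth series} and its {\em critical exponent} by
\[
Z_V(s):=\sum_{p/q\in[0,1)}\frac{|\sigma_{p/q}(V)|}{q^{s}},
\qquad
\theta(V):=\inf\{s\,:\,Z_V(s)<\infty\}.
\]
The bandwidths are bounded, so $\theta(V)\leq 2$.
If their average over the fractions with denominator $q$ is of order $q^{-\gamma}$, then $\theta(V)=2-\gamma$.

\begin{theo}
\label{theo-Dimension}
For all $V\neq0$, the box-counting dimension of $\Bf_V$ exists and
\[
\dim_H\Bf_V=\dim_B\Bf_V=1+\frac{\theta(V)}{2}.
\]
\end{theo}

\begin{proof}
Combine Proposition~\ref{prop-Upper} and Proposition~\ref{prop-Lower}.
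\end{proof}

We denote this common value by $d(V)$.

\begin{theo}
\label{theo-Range}
For all $V\neq0$, we have $\frac32<d(V)<2$. Both bounds are optimal, since
\[
\lim_{V\to0}d(V)=2
\qquad\text{and}\qquad
d(V)\leq\frac32+\frac{6}{|V|-12}\quad\text{for }|V|>12 .
\]
\end{theo}

\begin{proof}
Combine Theorem~\ref{theo-Dimension} with Lemma~\ref{lem-Theta>1} and Proposition~\ref{prop-Coupling}.
\end{proof}

The rational fibres form a set of dimension one.
So $d(V)$ is also the dimension of the set $\{(\alpha,E):\alpha\notin\Q,\ E\in\sigma_\alpha\}$ of all Sturmian spectra.
Another consequence concerns the frequencies that share a given energy.

\begin{coro}
Let $V\neq0$. For Lebesgue almost every $E\in\R$, the set $\{\alpha\in[0,1]:E\in\sigma_\alpha(V)\}$ has Hausdorff dimension at most $\theta(V)/2<1$.
\end{coro}

\begin{proof}
This follows from the two theorems and the slicing theorem recalled in Section~\ref{ssect-Lower}.
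\end{proof}

The lower bound in Theorem~\ref{theo-Dimension} depends on the exact rate at which the bandwidth series diverges.

\begin{theo}
\label{theo-Pole}
For each $V\neq0$, there is a $C=C(V)>1$ such that
\[
\frac{1}{C}\leq\big(s-\theta(V)\big)\,Z_V(s)\leq C,\qquad \theta(V)<s\leq3 .
\]
\end{theo}

\begin{proof}
This is Corollary~\ref{cor-Pole} together with Corollary~\ref{cor-Area}~(b).
\end{proof}

Our estimates hold at every coupling because the critical values of all discriminants stay away from $[-2,2]$ by a margin that does not depend on the period.

\begin{exam}
For $r=\frac12$, the discriminant is $t(E)=E(E-V)-2$ and $\sigma_{1/2}=\{|t|\leq2\}$.
The only critical value of $t$ is $-2-V^2/4$, and its modulus is at least $\sqrt{4+V^2}$.
Proposition~\ref{prop-Critical} gives the same lower bound for every critical value at every rational frequency.
\end{exam}

We outline the proof of Theorem~\ref{theo-Dimension}.
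The upper bound comes from covering $[0,1]$ by Farey intervals.
For the lower bound, the energy axis is viewed as a line in the invariant surface of the trace maps.
The group $\GL_2(\Z)$ acts on this surface and preserves an area.
Each fraction $r$ defines an annulus $S_r$ in the surface, and $|\sigma_r|$ is comparable to the area of $S_\infty\cap S_r$.
By symmetry, the area of any intersection $S_r\cap S_{r'}$ is then comparable to a total bandwidth.
This gives a second moment estimate, from which we obtain many points of the surface that each carry a set of frequencies of dimension at least $\theta/2$.
These sets are finally moved to the energy axis without loss of dimension.

Several ideas are borrowed.
The Koebe distortion theorem was applied to Fibonacci discriminants in \cite{DT07}.
Deducing a divergence rate from a differential inequality is modelled on percolation theory \cite{AN84}.
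The measures in Section~\ref{ssect-Measures} follow the construction of Patterson and Sullivan \cite{Pat76,Sul79}.
The inequality $\theta>1$, on which the lower bound relies, is analogous to the square root threshold for the growth of unimodular trees in \cite{AFH23}.

Section~\ref{sect-Background} collects the background on the Farey graph and the invariant surface.
Section~\ref{sect-Cells} describes the intersections of the annuli.
The bandwidth series is analysed in Section~\ref{sect-Series}, and the dimension formula is proved in Section~\ref{sect-Dimension}.
Section~\ref{sect-Coupling} treats the dependence on the coupling.

\section{A brief review of the Farey graph and the invariant surface}
\label{sect-Background}

Conjugation by $(-1)^n$ shows that $\sigma_\alpha(-V)=-\sigma_\alpha(V)$.
We therefore fix $V>0$ and set
\[
\theta:=\theta(V),\qquad \kappa:=\sqrt{4+V^2},\qquad \lambda:=\frac{2+\kappa}{2}\in(2,\kappa).
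\]
We write $f\lesssim g$ if $f\leq Cg$, where $C$ depends only on $V$ unless stated otherwise.
The notation $f\asymp g$ means $f\lesssim g\lesssim f$.

\subsection{The Farey graph}
\label{ssect-Farey}

Let $\hQ=\Q\cup\{\infty\}$, a subset of the circle $\hR=\R\cup\{\infty\}$.
Fractions are reduced, $\infty=1/0$, and $q(r)\geq0$ is the denominator of $r$.
Put
\[
i\Big(\frac pq,\frac{p'}{q'}\Big):=|pq'-p'q| .
\]
This number is invariant under the M\"obius action of $\GL_2(\Z)$, and $q(r)=i(\infty,r)$.
The Pl\"ucker relation for $2\times2$ determinants gives
\begin{equation}
\label{eq:Ptolemy}
i(a,b)\,i(u,v)\leq i(a,u)\,i(v,b)+i(a,v)\,i(u,b).
\end{equation}

Two fractions $u,v$ are {\em neighbors} if $i(u,v)=1$. They then form an {\em edge} of the {\em Farey graph}.
An edge cuts $\hR$ into two open arcs, and it {\em separates} two points that lie in different arcs.
Each arc contains exactly one common neighbor of $u$ and $v$, and repeated subdivision by common neighbors reaches every fraction in the arc.
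A fraction $r\in\Q\setminus\Z$ has exactly two neighbors with denominator at most $q(r)$, its {\em parents}.
Their denominators add up to $q(r)$, and they form an edge separating $r$ from $\infty$.

The group $\PSL_2(\Z)$ acts freely on ordered pairs of distinct fractions.
Each orbit contains exactly one pair $(\infty,b)$ with $b\in[0,1)$.

\subsection{The invariant surface}
\label{ssect-Surface}

Let $I(x,y,z)=x^2+y^2+z^2-xyz$ be the Fricke--Vogt invariant, and let $X:=\{I=\kappa^2\}\subseteq\R^3$.
This is a smooth surface with the Poisson bracket $\{f,g\}:=\det(\nabla f,\nabla g,\nabla I)$.
The associated {\em area} is the measure $d\xi=|df\wedge dg|/|\{f,g\}|$.
The bracket is a $2\times2$ determinant in local coordinates, so
\begin{equation}
\label{eq:Pluecker}
\{f,g\}\{h,k\}+\{f,h\}\{k,g\}+\{f,k\}\{g,h\}=0 .
\end{equation}
The next proposition lists classical facts, see \cite{Gol03} for the characters and \cite{Reu19} for the words.

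\begin{proposi}
\label{prop-Classical}
The following assertions hold.
\begin{enumerate}[(a)]
\item Every $\xi\in X$ equals $(\tr U,\tr A,\tr AU)$ for some $U,A\in\SL_2(\R)$. Their commutator has trace $\kappa^2-2$. The trace of a word in two matrices of $\SL_2(\C)$ does not change when the word is reversed.
\item For coprime $p,q$, the free group on $U,A$ has exactly one conjugacy class of primitive words with exponent sums $p$ in $U$ and $q$ in $A$. Its trace is a polynomial $t_{p/q}$ in $\xi$. In particular, $\xi=(t_\infty,t_0,t_1)$.
For $0<p<q$, the class contains the Christoffel word in the letters $A$ and $B:=AU$. This word has the form $A\Pi B$ with a palindrome $\Pi$.
\item The automorphisms of the free group induce an action of $\GL_2(\Z)$ on $X$ with $t_{gr}(g\xi)=t_r(\xi)$. Each $g$ preserves the area and multiplies the bracket by $\det g$.
\item If $\{u,v\}$ is an edge with common neighbors $w,w'$, then $t_w+t_{w'}=t_ut_v$.
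\end{enumerate}
\end{proposi}

\begin{defini}
For $r\in\hQ$, $\xi\in X$ and distinct $a,b\in\hQ$, set
\begin{align*}
S_r&:=\{\xi\in X:|t_r(\xi)|\leq2\}, & \Omega_\xi&:=\{r\in\hQ:\xi\in S_r\},\\
D(a,b)&:=|\{t_a,t_b\}|, & M(a,b)&:=\area(S_a\cap S_b).
\end{align*}
We abbreviate $M(r):=M(\infty,r)$. This function is $1$-periodic.
\end{defini}

By \eqref{eq:Pluecker}, inequality \eqref{eq:Ptolemy} also holds with $D$ in place of $i$.
From $\{x,y\}=2z-xy$ and Proposition~\ref{prop-Classical}~(c) we get
\begin{equation}
\label{eq:Neighbors}
D(u,v)^2=4V^2+(4-t_u^2)(4-t_v^2)\qquad\text{for neighbors }u,v .
\end{equation}

We need the level sets $X_x:=\{t_\infty=x\}$ for $|x|\leq2$.
If $x=2\cos\varphi$ with $0<\varphi<\pi$, then $X_x$ is an ellipse. It is parametrized by $\psi\in\R/2\pi\Z$ through
\begin{equation}
\label{eq:Angles}
t_n=R\cos(\psi+n\varphi),\quad n\in\Z,
\qquad R=R(\varphi):=\sqrt{4+V^2/\sin^2\varphi}\geq\kappa .
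\end{equation}
Evaluating $\{t_\infty,t_0\}=t_1-t_{-1}$ in these coordinates gives
$\{f,g\}=\partial_\psi f\,\partial_\varphi g-\partial_\varphi f\,\partial_\psi g$.
Thus $d\xi=d\varphi\,d\psi$, and every $S_r$ has area $2\pi^2$.

Each of $X_2$ and $X_{-2}$ is a pair of lines.
On $X_{\pm2}$, the sequence $(\pm1)^nt_n$ is an arithmetic progression whose difference has modulus $V$.
The points $(2,E,E\mp V)$ of $X_2$ come from the transfer matrices
\[
A=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad
B=\begin{pmatrix}E\mp V&-1\\1&0\end{pmatrix}.
\]
The potential of $H_{r,V}$ is a periodically repeated Christoffel word, so $t_r$ restricts to the discriminant of $H_{r,\pm V}$ on these lines.
Hence, for $r\in\Q\cap[0,1]$,
\begin{equation}
\label{eq:EnergyAxis}
S_r\cap X_2=\{(2,E,E-V):E\in\sigma_r\}\cup\{(2,E,E+V):-E\in\sigma_r\}.
\end{equation}

\subsection{Chains}
\label{ssect-Chains}

Part (a) of the next lemma goes back to Bowditch \cite{Bow98}, see also \cite{TWZ08}.
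On the energy axis it is the familiar nesting of periodic spectra \cite{BIST89,Ray95}.
We include the short proof.
A {\em chain} at $\xi$ is a path in the Farey graph with all vertices in $\Omega_\xi$ that is shortest among such paths with the same endpoints.

\begin{lemma}
\label{lem-Chains}
Let $\xi\in X$ and let $a,b\in\Omega_\xi$ be distinct.
\begin{enumerate}[(a)]
\item Every edge separating $a$ and $b$ has an endpoint in $\Omega_\xi$.
\item There is a chain $a=v_0,v_1,\ldots,v_n=b$. Along any such chain, $i(a,v_j)$ is strictly increasing and $i(v_j,b)$ is strictly decreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\{u,v\}$ be an edge with $|t_u|,|t_v|>2$.
By Proposition~\ref{prop-Classical}~(d), one common neighbor $w$ satisfies $|t_w|\geq\frac12|t_ut_v|>\max\{|t_u|,|t_v|\}$.
The common neighbor $w'\neq v$ of $u$ and $w$ then satisfies
\[
|t_{w'}|\geq|t_ut_w|-|t_v|\geq\tfrac12|t_ut_w| ,
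\]
and the same holds for the edge $\{v,w\}$.
By induction, the arc containing $w$ does not meet $\Omega_\xi$.

(b) We may assume $a=\infty$.
By (a), every element of $\Omega_\xi\cap(\Q\setminus\Z)$ has a parent in $\Omega_\xi$.
Passing repeatedly to such a parent leads from $b$ to an integer, which is a neighbor of $\infty$. So a chain exists.

In a chain, $v_{j-1}$ and $v_{j+1}$ are neither equal nor neighbors.
Thus $q(v_0)=0$, $q(v_1)=1$ and $q(v_2)\geq2$.
If $j\geq2$ and $q(v_{j-1})<q(v_j)$, then $v_{j-1}$ is a parent of $v_j$.
So $v_{j+1}$ is not a parent of $v_j$, which means $q(v_{j+1})>q(v_j)$.
The assertion on $i(v_j,b)$ follows by reversing the chain.
\end{proof}

\section{Bands on the invariant surface}
\label{sect-Cells}

This section shows that $S_a\cap S_b$ is a union of rectangles with uniformly bounded distortion, and it controls the directions of these rectangles.

We use the {\em twist flow} $\tau\mapsto(U,Ae^{\tau K})$, where $K:=U-U^{-1}$.
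Along this flow,
\begin{equation}
\label{eq:Twist}
\frac{df}{d\tau}=\{t_\infty,f\},
\end{equation}
as one checks for $f=t_\infty,t_0,t_1$.
Its orbits in $S_\infty$ are the ellipses and lines of Section~\ref{ssect-Surface}.
We have $d\psi/d\tau=2\sin\varphi$ on the ellipses and $|dt_0/d\tau|=2V$ on the lines.

\subsection{Critical values}
\label{ssect-Critical}

\begin{proposi}
\label{prop-Critical}
Let $r\in\Q$, and let $f(\tau)$ be the entire function given by $t_r$ along an orbit of the twist flow in $S_\infty$.
\begin{enumerate}[(a)]
\item If $f(\tau)\in(-\kappa,\kappa)$, then $\tau$ is real and $f'(\tau)\neq0$.
\item The function $f$ maps each component of $\{\tau\in\R:|f(\tau)|\leq\lambda\}$ bijectively onto $[-\lambda,\lambda]$. For $\tau_1,\tau_2$ in the same component, $|f'(\tau_1)|\asymp|f'(\tau_2)|$.
\item For $|x|\leq2$, the function $t_r$ takes each value in $[-\lambda,\lambda]$ exactly $2q(r)$ times on $X_x$.
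\end{enumerate}
\end{proposi}

\begin{proof}
(a) For $r\in\Z$, the function $f$ is either affine and nonconstant or a cosine of amplitude $R\geq\kappa$, and the claim is clear.
Otherwise, replacing $A$ by some $AU^n$, we may assume $0<r<1$.
By Proposition~\ref{prop-Classical},
\[
2t_r=\tr(A\Pi B)+\tr(B\Pi A)=\tr\big(\Pi\,(AB+BA)\big).
\]
Put $N:=e^{\tau K}$, which commutes with $U$.
The flow replaces $A$ and $B$ by $A_\tau=AN$ and $B_\tau=AUN$, and
\[
A_\tau B_\tau+B_\tau A_\tau=AN\,(AU+UA)\,N .
\]
Moreover,
\[
\det(AU+UA)=2+\tr(U^{-1}A^{-1}UA)=\kappa^2 ,
\]
so $\kappa^{-1}(AU+UA)\in\SL_2(\R)$.
It follows that $f(\tau)=\frac\kappa2\tr G$, where $G$ is a product of matrices in $\SL_2(\R)$ and at least two copies of $N$.

The real traceless matrix $K$ has determinant $4-t_\infty^2\geq0$, and it is nonzero because $U$ and $A$ do not commute.
So $K$ generates an elliptic or a parabolic subgroup of $\SL_2(\R)$.
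If $\tau\notin\R$, then the M\"obius map $N$ sends the upper or the lower half-plane onto a strictly smaller disc inside that half-plane.
The same is then true for $G$.
A matrix with trace in $(-2,2)$ cannot do this, since it is conjugate to a rotation and its powers accumulate at the identity.
Hence $f(\tau)\notin(-\kappa,\kappa)$.

Near a real critical point with value in $(-\kappa,\kappa)$, some nearby real value would have a nonreal preimage. So there is no such point.

(b), (c) Proposition~\ref{prop-Classical}~(d) and induction on $q=q(r)$ show that $t_r$ is a real trigonometric polynomial in $\psi$ of degree $q$ on each ellipse, and a real polynomial of degree $q$ on each line.
Together with (a), this gives (c).

By (a), all zeros of $f$ are real and simple. Rolle's theorem then accounts for all zeros of $f'$, so all critical values are real.
Thus $f$, viewed as a proper map on a cylinder or on $\C$, is an unbranched covering over the simply connected domain $\C\setminus\{t\in\R:|t|\geq\kappa\}$.
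Its inverse branches are univalent on this domain.
The Koebe distortion theorem on the compact subset $[-\lambda,\lambda]$ gives (b).
\end{proof}

\subsection{Cells}
\label{ssect-Cells}

The next lemma is a form of Goldman's formula for the bracket of two trace functions \cite{Gol86}.

\begin{lemma}
\label{lem-Sign}
Let $a,b,c\in\hQ$ be distinct.
\begin{enumerate}[(a)]
\item If $|t_a|,|t_b|<2$, then $D(a,b)\geq i(a,b)\sqrt{(4-t_a^2)(4-t_b^2)}$.
\item The product $\{t_a,t_b\}\{t_b,t_c\}\{t_c,t_a\}$ has the same sign at all points where $|t_a|,|t_b|,|t_c|<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The real traceless $2\times2$ matrices with positive determinant form a double cone.
Label its halves by $\epsilon=\pm1$. Each half is invariant under conjugation by $\SL_2(\R)$.
For $Y,Y'$ in this cone, the reverse Cauchy--Schwarz inequality reads
\[
-\epsilon(Y)\epsilon(Y')\tr(YY')\geq2\sqrt{\det Y\det Y'} .
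\]
For $r=p/q$, choose one of the vectors $\vec r=\pm(p,q)$ and a corresponding primitive word $W_r$.
Since $\det(W_r-W_r^{-1})=4-t_r^2$, the sign $\epsilon_r:=\epsilon(W_r-W_r^{-1})$ is defined when $|t_r|<2$.
We claim that
\begin{equation}
\label{eq:Goldman}
-\epsilon_a\epsilon_b\,\sgn\det(\vec a,\vec b)\,\{t_a,t_b\}\geq i(a,b)\sqrt{(4-t_a^2)(4-t_b^2)} .
\end{equation}
The left side does not change if $\vec a$ or $\vec b$ changes sign, or if an automorphism of determinant one is applied.
So assume $W_a=U$ and $\vec b=(p,q)$ with $q>0$.
Then $W_b$ can be taken as a word in $U^{\pm1}$ and $A$ with exactly $q$ letters $A$.
By \eqref{eq:Twist},
\[
\{t_\infty,t_b\}=\sum_{j=1}^q\tr(W_jK)=\frac12\sum_{j=1}^q\tr\big((W_j-W_j^{-1})K\big),
\]
where the $W_j$ are cyclic permutations of $W_b$.
This proves \eqref{eq:Goldman}, and hence (a).
In the product in (b), every sign $\epsilon_r$ occurs twice and cancels.
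\end{proof}

\begin{defini}
Let $a\neq b$. A {\em cell} of $(a,b)$ is a component of $S_a\cap S_b$.
A {\em wide cell} of $(a,b)$ is a component of $S_a\cap\{|t_b|\leq\lambda\}$.
\end{defini}

\begin{proposi}
\label{prop-Cells}
Let $a\neq b$. There are exactly $2\,i(a,b)$ wide cells of $(a,b)$.
The map $(t_a,t_b)$ is a diffeomorphism from each of them onto $[-2,2]\times[-\lambda,\lambda]$.
For each wide cell $\Gamma$, there is a number $D_\Gamma\geq4\,i(a,b)$ such that $D(a,b)\asymp D_\Gamma$ on $\Gamma$.
\end{proposi}

\begin{proof}
Assume $a=\infty$.
By Proposition~\ref{prop-Critical} and \eqref{eq:Twist}, the map $(t_a,t_b)$ is a local diffeomorphism over the rectangle, and each fibre has exactly $2\,i(a,b)$ points.
It is therefore a covering, and the covering is trivial.

Let $D_\Gamma$ be the value of $D(a,b)$ at the point of $\Gamma$ where $t_a=t_b=0$.
Lemma~\ref{lem-Sign}~(a) gives $D_\Gamma\geq4\,i(a,b)$.
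This point can be reached from any point of $\Gamma$ by moving first with $t_a$ fixed and then along $t_b=0$.
On the first segment, $D(a,b)$ changes by a bounded factor, by Proposition~\ref{prop-Critical}~(b).
The same statement with the roles of $a$ and $b$ exchanged applies to the second segment.
\end{proof}

Each wide cell contains exactly one cell, and we use the same number $D_\Gamma$ for both.

\begin{coro}
\label{cor-Area}
The following assertions hold.
\begin{enumerate}[(a)]
\item Each cell $\Gamma$ satisfies $\area(\Gamma)\asymp1/D_\Gamma$. For $a\neq b$ and $0<\rho\leq2$, we have $\area(S_a\cap\{|t_b|\leq\rho\})\lesssim\rho\,M(a,b)$.
\item For $r\in\Q\cap[0,1]$, we have $M(r)\asymp|\sigma_r|$.
\end{enumerate}
\end{coro}

\begin{proof}
Part (a) follows from $d\xi=dt_a\,dt_b/D(a,b)$.
On $X_2$ we have $|dt_r/dE|=D(\infty,r)/(2V)$.
So each cell $\Gamma$ of $(\infty,r)$ meets $X_2$ in a segment of length $\asymp1/D_\Gamma$, and (b) follows from \eqref{eq:EnergyAxis}.
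\end{proof}

\subsection{Slopes}
\label{ssect-Slopes}

Let $r,r'\in\Q$. At the points of $S_\infty$ where $|t_r|,|t_{r'}|\leq\lambda$, define
\[
\delta(r,r'):=\frac{\{t_r,t_{r'}\}}{\{t_\infty,t_r\}\{t_\infty,t_{r'}\}} .
\]
Equation~\eqref{eq:Pluecker} gives $\delta(r,r'')=\delta(r,r')+\delta(r',r'')$.
If in addition $|t_\infty|<2$, put $\varsigma_r:=\partial_\varphi t_r/\partial_\psi t_r$.
The level curves of $t_r$ have slope $d\psi/d\varphi=-\varsigma_r$, and
\begin{equation}
\label{eq:SlopeDifference}
\varsigma_{r'}-\varsigma_r=4\sin^2\varphi\;\delta(r,r').
\end{equation}

\begin{lemma}
\label{lem-Slopes}
The following assertions hold.
\begin{enumerate}[(a)]
\item Let $u,u'\in\Q$ be neighbors with $q(u)\leq q(u')$, and let $r$ be a fraction in the closed interval between them. Then $|\delta(u,r)|\lesssim q(u)^{-2}$ on $S_\infty\cap S_r\cap\{|t_u|\leq\lambda\}$.
\item For $n\in\Z$, we have $|\varsigma_n-n|\leq2/V$ on $S_n\cap\{|t_\infty|<2\}$. Moreover, $\varsigma_n=n$ where $t_n=0$.
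\item For $r\in\Q$, we have $|\varsigma_r|\lesssim1+|r|$ on $S_r\cap\{|t_\infty|<2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For neighbors $w,w'\in\Q$ with $|t_w|,|t_{w'}|\leq\lambda$, Equation~\eqref{eq:Neighbors} and Proposition~\ref{prop-Cells} give $|\delta(w,w')|\lesssim1/(q(w)q(w'))$.
Starting at $r$, pass to a parent in $\Omega_\xi$ until an endpoint of the interval is reached.
This gives a path $r=w_m,\ldots,w_0\in\{u,u'\}$ in $\Omega_\xi$.
All fractions in the interval have denominator at least $q(u)$, so $q(w_j)\geq(j+1)q(u)$.
Sum the bounds for $\delta$ along this path, and add the edge $\{u,u'\}$ if $w_0=u'$.

(b) By \eqref{eq:Angles}, $\varsigma_n=n-\frac{R'}{R}\cot(\psi+n\varphi)$.
Here $|R'/R|\leq1/\sin\varphi$, and on $S_n$,
\[
|\cot(\psi+n\varphi)|=\frac{|t_n|}{\sqrt{R^2-t_n^2}}\leq\frac{2\sin\varphi}{V}.
\]

(c) By Lemma~\ref{lem-Chains}~(a), some $n\in\{\lfloor r\rfloor,\lfloor r\rfloor+1\}$ lies in $\Omega_\xi$.
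Apply (a) with $u=n$, and then use \eqref{eq:SlopeDifference} and (b).
\end{proof}

\section{The bandwidth series}
\label{sect-Series}

We replace bandwidths by areas and consider
\[
P(s):=\sum_{r\in\Q\cap[0,1)}M(r)\,q(r)^{-s}.
\]
Let $P_N(s)$ be the part of this sum with $q(r)\leq N$.
By Corollary~\ref{cor-Area}~(b), $P(s)\asymp Z_V(s)$, so $P$ has critical exponent $\theta$.

\begin{lemma}
\label{lem-Theta>1}
We have $\theta>1$.
\end{lemma}

\begin{proof}
Choose $\varphi_0\in(0,\pi)$ with $\varphi_0/\pi$ irrational.
There is a $k_1\in\N$ such that, for all $\varphi$ near $\varphi_0$ and all $\psi$, any $k_1$ consecutive terms of \eqref{eq:Angles} include one of modulus at most $2$.
Let $J\subseteq(-2,2)$ be the corresponding interval of values $2\cos\varphi$.

Let $u=p/q\in(0,1)$, let $p'/q'$ be a parent of $u$, and put $v_k:=(kp+p')/(kq+q')$.
Some element of $\GL_2(\Z)$ sends $u$ to $\infty$ and each $v_k$ to $k$.
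So for every $m\in\N$, the sets $S_{v_k}$ with $mk_1<k\leq(m+1)k_1$ cover $\{t_u\in J\}$.
By Proposition~\ref{prop-Cells}, $\area(S_\infty\cap\{t_u\in J\})\gtrsim M(u)$.
Hence one of these $v_k$, which we call $v(u,m)$, satisfies
\[
M(v(u,m))\gtrsim M(u)\qquad\text{and}\qquad q(v(u,m))\leq3mk_1\,q(u).
\]
As $k\geq2$, the fraction $u$ is the parent of $v_k$ with the smaller denominator. So the map $(u,m)\mapsto v(u,m)$ is injective.

The positive quantity $P^\circ(s):=P(s)-M(0)$ therefore satisfies $P^\circ(s)\gtrsim\zeta(s)P^\circ(s)$ for $1<s\leq2$, where $\zeta(s)=\sum_{m\geq1}m^{-s}$.
For $s$ close to $1$ this forces $P^\circ(s)=\infty$.
\end{proof}

\subsection{A differential inequality}
\label{ssect-DiffIneq}

The series $-P'(s)$ has the extra weight $\log q(r)$.
We distribute this weight over the edges of a chain from $\infty$ to $r$.
Cutting the chain at an edge leaves two parts, and each part contributes a factor $P(s)$.

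\begin{proposi}
\label{prop-DiffIneq}
For each $s_0\in(1,3)$, there is a $C=C(V,s_0)$ such that
\[
-P_N'(s)\leq C\,P_N(s)^2,\qquad N\in\N,\quad s_0\leq s\leq3 .
\]
\end{proposi}

\begin{proof}
Fix $\varepsilon\in(0,1)$ with $1+\varepsilon<s_0$. Constants in this proof may depend on $s_0$.
For distinct $a,u,v,b\in\hQ$ such that $u$ and $v$ are neighbors, set
\[
L:=\frac{i(a,v)\,i(u,b)}{i(a,u)\,i(v,b)},\qquad
T:=\frac{D(a,b)}{D(a,u)\,D(v,b)} .
\]
Let $\Yy=\Yy(a,u,v,b)$ be the Borel set of points at which some chain from $a$ to $b$ passes directly from $u$ to $v$.
Only quadruples with $\Yy\neq\emptyset$ are considered. They satisfy $L>1$ by Lemma~\ref{lem-Chains}~(b).

\medskip

\underline{Step 1:} We show that
\begin{equation}
\label{eq:Cut}
-P_N'(s)\lesssim P_N(s)+\sum i(a,b)^{-s}L^{\varepsilon-1}\int_{\Yy}T\,d\xi ,
\end{equation}
where the sum runs over the $\PSL_2(\Z)$-orbits of quadruples with $i(a,b)\leq N$.

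Let $a=v_0,\ldots,v_n=b$ be a chain at $\xi$ with $n\geq3$.
For $1\leq j\leq n-2$, let $L_j$ and $T_j$ be the values for $(u,v)=(v_j,v_{j+1})$.
By \eqref{eq:Pluecker} and \eqref{eq:Neighbors},
\[
\frac{D(a,v_{j+1})\,D(v_j,b)}{D(a,v_j)\,D(v_{j+1},b)}
\leq1+2\kappa T_j
\leq L_j^{1-\varepsilon}\exp\big(2\kappa T_jL_j^{\varepsilon-1}\big).
\]
The product of the left sides telescopes. By Proposition~\ref{prop-Cells} and \eqref{eq:Neighbors}, it satisfies
\[
\frac{D(a,v_{n-1})\,D(v_1,b)}{D(a,v_1)\,D(v_{n-1},b)}
\gtrsim i(a,v_{n-1})\,i(v_1,b)=\prod_jL_j .
\]
Also, \eqref{eq:Ptolemy} applied to $a,b,v_1,v_{n-1}$ gives $i(a,b)\leq1+\prod_jL_j$.
Taking logarithms, we obtain
\[
\log i(a,b)\lesssim1+\sum_{j=1}^{n-2}T_jL_j^{\varepsilon-1}.
\]
Now take $a=\infty$ and $b\in[0,1)$, integrate over $S_\infty\cap S_b$, and sum with the weights $q(b)^{-s}$.
Chains with $n\leq2$ occur only for $b=0$, $b=1/k$ and $b=1-1/k$.
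These $b$ contribute a bounded amount to $-P_N'(s)$.
Since $P_N(s)\geq M(0)>0$, this proves \eqref{eq:Cut}.

From now on we represent each orbit by the quadruple with $(u,v)=(\infty,0)$, and we put $\tilde b:=-1/b$.
Lemma~\ref{lem-Chains}~(b) gives $|a|,|\tilde b|>1$ and $q(a),q(\tilde b)\leq N$. Moreover,
\begin{equation}
\label{eq:Normalized}
L=|a\tilde b|,\qquad i(a,b)=q(a)\,q(\tilde b)\,\Big|\frac ab-1\Big|,\qquad M(0,b)=M(\tilde b).
\end{equation}

\medskip

\underline{Step 2:} Let $\Gamma$ be a cell of $(\infty,a)$ and let $\Gamma'$ be a cell of $(0,b)$. We show that
\begin{equation}
\label{eq:Crossings}
\int_{\Gamma\cap\Gamma'}T\,d\xi\lesssim L\,\area(\Gamma)\area(\Gamma').
\end{equation}

On $\Gamma\cap\Gamma'$ we have $T\,d\xi\asymp\area(\Gamma)\area(\Gamma')\,|dt_a\wedge dt_b|$.
By the area formula, it suffices to prove the following for $c,c'\in(-2,2)$.
The arcs $\gamma:=\Gamma\cap\{t_a=c\}$ and $\gamma':=\Gamma'\cap\{t_b=c'\}$ have $O(L)$ common points with $|t_\infty|<2$.

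Call the components of $\gamma\cap S_0$ and of $\gamma'\cap S_\infty$ {\em pieces}. Every common point lies on a piece of each arc.
A piece of $\gamma$ that contains no endpoint of $\gamma$ is a whole component of $\{t_a=c\}\cap S_0$, so it contains a zero of $t_0$.
Write the interior of $\gamma$ as a graph $\psi=\psi(\varphi)$ with $\psi$ real valued.
The zeros of $t_0$ are the points with $\psi\in\frac\pi2+\pi\Z$.
At these points $\varsigma_0=0$, and \eqref{eq:SlopeDifference} gives $\psi'=4\sin^2\varphi\;\delta(a,0)$.
By Lemma~\ref{lem-Sign}~(b), this has a fixed nonzero sign.
So each level in $\frac\pi2+\pi\Z$ is attained at most once.
Since $|\psi'|\lesssim|a|$ by Lemma~\ref{lem-Slopes}~(c), the arc $\gamma$ has $O(|a|)$ pieces.
The symmetry $r\mapsto-1/r$ shows that $\gamma'$ has $O(|\tilde b|)$ pieces.

Each piece lies in a cell of $(\infty,0)$, where $(t_\infty,t_0)$ are coordinates.
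It is a graph over an interval of values of $t_\infty$, because $D(\infty,a)$ or $D(\infty,b)$, respectively, does not vanish on it.
At a common point of a piece of $\gamma$ and a piece of $\gamma'$, the slopes of the graphs differ by
\[
\frac{\{t_a,t_0\}}{\{t_a,t_\infty\}}-\frac{\{t_b,t_0\}}{\{t_b,t_\infty\}}
=-\{t_\infty,t_0\}\,\delta(a,b).
\]
Within one cell of $(\infty,0)$ and for $|t_\infty|<2$, this has a fixed nonzero sign, again by Lemma~\ref{lem-Sign}~(b).
So two pieces have at most one such common point, and the total number is $O(|a\tilde b|)=O(L)$.

\medskip

\underline{Step 3:} We estimate the terms of \eqref{eq:Cut} with $a/b\notin(1,2)$.

For these terms $|a/b-1|\geq L/2$.
By \eqref{eq:Normalized} and \eqref{eq:Crossings}, their sum is at most a constant times
\[
\Bigg(\sum_{|a|>1,\ q(a)\leq N}M(a)\,q(a)^{-s}\,|a|^{\varepsilon-s}\Bigg)^2\lesssim P_N(s)^2 .
\]
Here we used that $M$ is $1$-periodic and that $s_0-\varepsilon>1$.

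\medskip

\underline{Step 4:} We estimate the terms of \eqref{eq:Cut} with $a/b\in(1,2)$.

By the symmetry $r\mapsto-r$, we may assume $a,b>0$. Then $a$ and $1/b$ lie in $(1,2)$.
Consider a chain at $\xi\in\Yy$ that passes from $\infty$ to $0$.
By Lemma~\ref{lem-Chains}~(b), the vertex before $\infty$ is $1$ or $2$, and the vertex after $0$ is $1$ or $\frac12$.
If $1\in\Omega_\xi$, the chain could be shortened. Hence $\Yy\subseteq\{|t_1|>2\}$.

Let $M_*(a)$ be the total area of the cells of $(\infty,a)$ that meet $\{|t_1|>2\}$.
We have $L<2$ and $a/b-1>a-1$, and the sum over $\tilde b$ contributes at most $P_N(s)$.
It therefore remains to prove
\begin{equation}
\label{eq:Runs}
\sum_{a\in(1,2),\ q(a)\leq N}M_*(a)\,q(a)^{-s}(a-1)^{-s}\lesssim P_N(s).
\end{equation}

Fix an integer $k_0>4/V$.
The compact set $S_0\cap S_1\cap\dots\cap S_{k_0}$ does not meet $X_{\pm2}$, because there $(\pm1)^nt_n$ moves in equal steps of size $V$.
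So there is a $\mu>1$ such that, on this set, $|t_\infty|>2$ implies $|t_\infty|\geq\mu+\mu^{-1}$.

Apply the map $r\mapsto1/(r-1)$. It sends $1,\infty,a$ to $\infty,0,a'$, where $a':=1/(a-1)$.
Let $k:=\lfloor a'\rfloor$. The terms of \eqref{eq:Runs} with $k<k_0$ contribute $O(P_N(s))$, so let $k\geq k_0$.
At a point of $S_0\cap S_{a'}$ with $|t_\infty|>2$, Lemma~\ref{lem-Chains}~(a) gives $0,1,\ldots,k\in\Omega_\xi$, and thus $|t_\infty|\geq\mu+\mu^{-1}$.
Cells are connected, so a cell of $(0,a')$ that meets $\{|t_\infty|>2\}$ is contained in this set.
On such a cell,
\[
|t_{n-1}|+|t_{n+1}|\geq(\mu+\mu^{-1})|t_n|\qquad\text{and}\qquad|t_0|,|t_k|\leq2 .
\]
The discrete maximum principle yields $|t_n|\leq2(\mu^{-n}+\mu^{n-k})$ for $0\leq n\leq k$.
With $m:=\lfloor k/2\rfloor$, Corollary~\ref{cor-Area}~(a) then gives
\[
M_*(a)\lesssim\mu^{-m}M(m,a').
\]
The map $r\mapsto1/(r-m)$ sends $m$ to $\infty$ and maps $[k,k+1)$ injectively into $(0,1]$.
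Also, $i(m,a')\leq i(0,a')=q(a)\leq N$.
So the terms of \eqref{eq:Runs} with a given $k$ contribute $O(k^3\mu^{-k/2}P_N(s))$.
Summing over $k$ proves \eqref{eq:Runs}.

Steps 1, 3 and 4, together with $P_N(s)\geq M(0)$, prove the proposition.
\end{proof}

\subsection{The second moment}
\label{ssect-SecondMoment}

Define the function $F_s:=\sum_{r\in\Q\cap[0,1)}q(r)^{-s}\chi_{S_r}$ on $X$.
Its integral over $S_\infty$ is $P(s)$. Let $\|\cdot\|$ be the norm of $L^2(X,d\xi)$.

\begin{lemma}
\label{lem-SecondMoment}
For each $s_0\in(1,3)$, there is a $C=C(s_0)$, independent of $V$, such that
\[
\frac{P(s)^2}{2\pi^2}\leq\|F_s\|^2\leq C\big(1+P(s)-P'(s)\big)
\]
for all $s\in[s_0,3]$ with $s>\theta$.
\end{lemma}

\begin{proof}
The first inequality is the Cauchy--Schwarz inequality.
For the second, expand the square.
The diagonal terms contribute at most $2\pi^2\sum_qq^{1-2s_0}$.
A pair $r\neq r'$ contributes $(q(r)q(r'))^{-s}M(r,r')$.

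Let $g\in\PSL_2(\Z)$ be the element with $gr=\infty$ and $b:=gr'\in[0,1)$, and put $e:=g\infty$.
The fraction $e$ determines $g$ up to composition with an integer translation. Since $r\in[0,1)$, the pair $(b,e)$ determines $(r,r')$.
We have
\[
M(r,r')=M(b),\qquad q(r)=i(e,\infty),\qquad q(r')=i(e,b),\qquad q(b)=i(r,r')\leq q(r)q(r').
\]
Fix $b$ and put $n:=q(b)$.
The fractions $e$ with $i(e,\infty)\leq2^j$ and $i(e,b)\leq2^k$ correspond to pairs of opposite primitive vectors in a centered parallelogram of area $4\cdot2^{j+k}/n$.
If there are $m\geq2$ such pairs, then consecutive vectors span $2m$ nonoverlapping triangles of area at least $\frac12$ in the parallelogram.
So for $2^{j+k}\geq n$ there are at most $4\cdot2^{j+k}/n$ such $e$.
A dyadic decomposition now bounds the sum of $(q(r)q(r'))^{-s}$ over the pairs belonging to $b$ by
\[
\sum_{j,k\geq0,\ 2^{j+k}\geq n}\frac{4\cdot2^{j+k}}{n}\Big(\frac{2^{j+k}}{4}\Big)^{-s}
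\leq C(s_0)\,n^{-s}(1+\log n).
\]
Multiply by $M(b)$ and sum over $b$.
\end{proof}

\begin{coro}
\label{cor-Pole}
For $\theta<s\leq3$, we have $\|F_s\|\asymp P(s)\asymp(s-\theta)^{-1}$.
\end{coro}

\begin{proof}
By Lemma~\ref{lem-Theta>1}, $s_0:=(1+\theta)/2$ lies in $(1,\theta)$.
Proposition~\ref{prop-DiffIneq} says that $(1/P_N)'\leq C$ on $[s_0,3]$. Thus
\[
\frac1{P_N(s)}\leq\frac1{P_N(s')}+C(s-s'),\qquad s_0\leq s'<\theta<s\leq3 .
\]
Letting $N\to\infty$ and then $s'\to\theta$ gives $P(s)\gtrsim(s-\theta)^{-1}$.

On $(\theta,3]$, Proposition~\ref{prop-DiffIneq} gives $-P'\lesssim P^2$.
We also have $1+P\lesssim-P'$ there, because $-P'\geq(P-M(0))\log2\geq\frac18M(\frac12)\log2$.
Lemma~\ref{lem-SecondMoment} therefore gives $\|F_s\|^2\asymp P^2\asymp-P'$.
In particular $(1/P)'\gtrsim1$, which yields $P(s)\lesssim(s-\theta)^{-1}$.
\end{proof}

\section{The dimension of the butterfly}
\label{sect-Dimension}

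\subsection{The upper bound}
\label{ssect-Upper}

\begin{proposi}
\label{prop-Upper}
The upper box-counting dimension of $\Bf_V$ is at most $1+\theta/2$.
\end{proposi}

\begin{proof}
Let $Q\geq2$ be an integer. Cut $[0,1]$ at all fractions with denominator at most $Q$, and let $J$ be one of the resulting closed intervals.
Its endpoints are neighbors $u,u'$ with $q(u)<q(u')\leq Q<q(u)+q(u')$. Hence
\[
Q^{-2}\leq|J|\leq\frac{2}{q(u)\,Q}.
\]
Let $u^+$ be the neighbor of $u$ on the same side as $u'$ with $q(u)<q(u^+)\leq2q(u)$.
Then $q(u^+)\leq Q$, and $J$ lies between $u$ and $u^+$.
As $u$ is a parent of $u^+$, each fraction occurs at most twice as $u$ and at most twice as $u^+$.

By Lemma~\ref{lem-Chains}~(a) and \eqref{eq:EnergyAxis}, $\sigma_r\subseteq\sigma_u\cup\sigma_{u^+}$ for all $r\in J\cap\Q$.
So the closed sets $J\times(\sigma_u\cup\sigma_{u^+})$ cover $\Bf_V$.
The second factor consists of at most $2Q$ intervals.
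The number of squares of side $Q^{-2}$ needed to cover $\Bf_V$ is thus at most a constant times
\[
\sum_J|J|\,Q^2\Big(\big(|\sigma_u|+|\sigma_{u^+}|\big)Q^2+Q\Big)
\lesssim Q^3+Q^3\sum_{r\in[0,1),\ q(r)\leq Q}\frac{|\sigma_r|}{q(r)}
\lesssim Q^{2+s}Z_V(s)
\]
for every $s>\theta$. The last step uses $\theta>1$. Since $Q^{2+s}=(Q^{-2})^{-(1+s/2)}$, the claim follows.
\end{proof}

\subsection{Measures on the frequencies}
\label{ssect-Measures}

We identify $\alpha\in\hR$ with the line in $\R^2$ spanned by $(\alpha,1)$, or by $(1,0)$ if $\alpha=\infty$.
For $g\in\GL_2(\Z)$, let $j_g(\alpha)$ be the factor by which $g$ stretches this line.

\begin{lemma}
\label{lem-Conformal}
There is a measurable family $(\nu_\xi)_{\xi\in X}$ of finite measures on $\hR$ with the following properties.
\begin{enumerate}[(a)]
\item For almost every $\xi$, all $g\in\GL_2(\Z)$ and all Borel sets $J$, we have $\nu_{g\xi}(gJ)=\int_Jj_g^{-\theta}\,d\nu_\xi$.
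\item For $n\in\Z$, the function $\xi\mapsto\nu_\xi((n,n+1))$ has $L^2$-norm $O((1+|n|)^{-\theta})$.
\item For almost every $\xi$, the measure $\nu_\xi$ is supported in $\overline{\Omega_\xi}$ and $\nu_\xi(\hQ)=0$.
\item The function $h(\xi):=\nu_\xi((0,1))$ is positive on a subset of $S_\infty$ of positive area.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta<s\leq3$, let $\nu^s_\xi$ be the atomic measure that gives the mass $P(s)^{-1}(p^2+q^2)^{-s/2}$ to each $p/q\in\Omega_\xi$.
The function $\xi\mapsto\nu_\xi^s([n,n+1))$ is bounded by a constant times $(1+|n|)^{-s}F_s(g\xi)/P(s)$, where $g$ is the translation by $-n$.
By Corollary~\ref{cor-Pole}, its norm is $O((1+|n|)^{-\theta})$. These bounds are summable because $\theta>1$.
The mass at $\infty$ is $\chi_{S_\infty}/P(s)$, and its norm tends to zero as $s\to\theta$.

So the positive operators $\Phi_s:C(\hR)\to L^2(X)$ defined by $(\Phi_sf)(\xi):=\int f\,d\nu^s_\xi$ are uniformly bounded.
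Along a sequence $s\searrow\theta$, they converge in the weak operator topology to a positive operator $\Phi$.
Applying the Riesz representation theorem on a countable dense $\Q$-subspace of $C(\hR)$ containing $1$, we obtain measures $\nu_\xi$ with $(\Phi f)(\xi)=\int f\,d\nu_\xi$ almost everywhere.

Since $\Omega_{g\xi}=g\Omega_\xi$, we have $(\Phi_sf)\circ g=\Phi_s\big((f\circ g)\,j_g^{-s}\big)$. Passing to the limit gives (a).

Upper bounds for the norm of the mass of an open set pass to the limit. This gives (b).
It also shows that the mass of $\hR\setminus[-n,n]$ has norm $O(n^{1-\theta})$.
Hence $\nu_\xi(\{\infty\})=0$ almost everywhere, and (a) gives $\nu_\xi(\hQ)=0$.
If $f$ is supported in an open interval $J$ with rational endpoints, then all $\Phi_sf$ vanish on $\{\xi:\Omega_\xi\cap J=\emptyset\}$, and so does $\Phi f$. This proves (c).

Finally, $\int_{S_\infty}\Phi_sf\,d\xi\geq2^{-3/2}$ whenever $f\geq\chi_{[0,1]}$.
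So $\int_{S_\infty}\nu_\xi([0,1])\,d\xi>0$, and (d) follows from (c).
\end{proof}

For irrational $\alpha\in(0,1)$, let $k_1,k_2,\ldots$ be the partial quotients and let $p_n/q_n$ be the convergents.
Let $\Dd$ be the set of those $\alpha$ with $\log q_{n+1}/\log q_n\to1$.
Equivalently, for each $\varepsilon>0$, only finitely many fractions satisfy $|\alpha-p/q|<q^{-2-\varepsilon}$.

\begin{proposi}
\label{prop-Fibres}
For all $\xi$ in a subset of $S_\infty$ of positive area, $\dim_H(\Dd\cap\overline{\Omega_\xi})\geq\theta/2$.
\end{proposi}

\begin{proof}
For $\alpha\neq\beta$ in $\hR$, let $[\alpha,\beta]$ be the sine of the angle between the two lines.
Then $[g\alpha,g\beta]=[\alpha,\beta]/(j_g(\alpha)j_g(\beta))$.
By Lemma~\ref{lem-Conformal}~(a), the measure
\[
d\mf(\xi,\alpha,\beta):=[\alpha,\beta]^{-\theta}\,d\nu_\xi(\alpha)\,d\nu_\xi(\beta)\,d\xi
\]
on $\{\alpha\neq\beta\}$ is invariant under $\GL_2(\Z)$.
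We restrict it to the triples with irrational $\alpha\in(0,1)$ and irrational $\beta<-1$.
There $[\alpha,\beta]\asymp1$, so the restriction is finite by Lemma~\ref{lem-Conformal}~(b) and the Cauchy--Schwarz inequality.

Let $g_k(t):=1/t-k$, and let $\Tt$ act on $(\xi,\alpha,\beta)$ by $g_k$ with $k=k_1(\alpha)$.
It maps $\{k_1=k\}$ bijectively onto $\{-k-1<\beta<-k\}$. Hence $\Tt$ is a bijection preserving $\mf$.
Lemma~\ref{lem-Conformal}~(b) also gives $\mf(\{k_1=k\})\lesssim k^{-\theta}$.
Since $\theta>1$, the function $\log k_1$ is integrable.
Birkhoff's theorem yields $\log k_n=o(n)$ almost everywhere. As $q_n$ grows at least exponentially, $\alpha\in\Dd$ almost everywhere.

Let $J_n(\alpha)$ be the open interval of numbers that share the first $n$ partial quotients with $\alpha$.
The map $g=g_{k_n}\cdots g_{k_1}$ sends $J_n(\alpha)$ onto $(0,1)$, and $j_g\asymp1/q_n$ on $J_n(\alpha)$.
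By Lemma~\ref{lem-Conformal}~(a),
\begin{equation}
\label{eq:Shadow}
\nu_\xi(J_n(\alpha))\asymp q_n^{-\theta}\;h\circ\Tt^n .
\end{equation}
The function $\log h$ is finite $\mf$-almost everywhere, and the case $n=1$ gives $h\circ\Tt\lesssim k_1^\theta h$.
So $\log h\circ\Tt-\log h$ has an integrable positive part.
By Birkhoff's theorem, $\frac1n\log h\circ\Tt^n$ converges almost everywhere in $[-\infty,\infty)$.
It converges to $0$ in measure, because $\Tt$ preserves a finite measure. So the limit is $0$, and \eqref{eq:Shadow} shows that almost everywhere
\begin{equation}
\label{eq:LocalDim}
\alpha\in\Dd\qquad\text{and}\qquad\nu_\xi(J_n(\alpha))=q_n^{-\theta+o(1)} .
\end{equation}

The translation $r\mapsto r+1$ preserves $S_\infty$, which has finite area.
By Poincar\'e recurrence and Lemma~\ref{lem-Conformal}~(a), almost every $\xi\in S_\infty$ with $h(\xi)>0$ satisfies $\nu_\xi((-n,1-n))>0$ for some $n\geq2$.
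By Fubini's theorem, \eqref{eq:LocalDim} therefore holds for almost every such $\xi$ and $\nu_\xi$-almost every $\alpha\in(0,1)$.

The endpoints of $J_n(\alpha)$ have denominators at most $2q_n$.
So for $\alpha\in\Dd$, the interval $J_n(\alpha)$ contains an interval around $\alpha$ of radius $q_n^{-2-o(1)}$.
Since $\log q_{n+1}/\log q_n\to1$, it follows from \eqref{eq:LocalDim} that $\nu_\xi$ has lower local dimension at least $\theta/2$ at $\alpha$.
The claim follows from the mass distribution principle and Lemma~\ref{lem-Conformal}~(c),~(d).
\end{proof}

\subsection{The lower bound}
\label{ssect-Lower}

We use Marstrand's slicing theorem \cite{Mar54}, see also \cite[thm.~5.8]{Fal85}, in the following form.
If the sections $\{\alpha:(\alpha,y)\in\Af\}$ of a set $\Af\subseteq\R^2$ have Hausdorff dimension at least $t>0$ for a set of $y$ of positive outer Lebesgue measure, then $\dim_H\Af\geq1+t$.

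The energy axis has zero area, so Proposition~\ref{prop-Fibres} does not apply to it directly.
We apply it to an ellipse and then move along level curves of the traces.

\begin{proposi}
\label{prop-Lower}
We have $\dim_H\Bf_V\geq1+\theta/2$.
\end{proposi}

\begin{proof}
By Proposition~\ref{prop-Fibres}, Fubini's theorem and the slicing theorem, there is an $x\in(-2,2)$ such that
\[
\Af:=\{(\alpha,\xi):\xi\in X_x,\ \alpha\in\Dd\cap\overline{\Omega_\xi}\}
\quad\text{satisfies}\quad
\dim_H\Af\geq1+\frac\theta2>\frac32 .
\]
Lengths on $X_x$ are measured in the coordinate $\psi$.
Let $\Bf^*$ be the closure of the set of pairs $(r,\xi)$ with $r\in\Q\cap[0,1]$ and $\xi\in S_r\cap X_2$.
By \eqref{eq:EnergyAxis}, it consists of two affine copies of $\Bf_V$.

We define a map $\Psi:\Af\to\Bf^*$.
Given $(\alpha,\xi)\in\Af$, choose $r_j\in\Omega_\xi\cap(0,1)$ with $r_j\to\alpha$.
Let $\gamma_j$ be the level curve of $t_{r_j}$ through $\xi$ in the cell of $(\infty,r_j)$ containing $\xi$.
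It has one endpoint in $X_2$, and these endpoints form a bounded sequence by \eqref{eq:EnergyAxis}.
Choose an accumulation point $\xi^*$ and set $\Psi(\alpha,\xi):=(\alpha,\xi^*)$.

Call a convergent $u$ of $\alpha$ {\em active} if $u\in\Omega_\xi$.
Two consecutive convergents form an edge that separates $r_j$ from $\infty$ for large $j$. By Lemma~\ref{lem-Chains}~(a), one of them is active.
For an active $u$, let $\Gamma$ be the wide cell of $(\infty,u)$ containing $\xi$.
We call $u$ and $\Gamma$ {\em thick} if $D_\Gamma\leq\eta\,q(u)^2$, and {\em thin} otherwise.
The constant $\eta=\eta(V)>0$ is chosen in Step 1.

\medskip

\underline{Step 1:} If $u$ is thick, then $\xi^*\in\Gamma$ and $|t_u(\xi^*)-t_u(\xi)|\lesssim D_\Gamma\,q(u)^{-2}$.

For large $j$, the fraction $r_j$ lies between $u$ and the next convergent.
Parametrize $\gamma_j$ by $t_\infty\in[-2,2]$.
As long as $\gamma_j$ stays in $\Gamma$, Lemma~\ref{lem-Slopes}~(a) gives
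\[
\Big|\frac{dt_u}{dt_\infty}\Big|=\frac{D(u,r_j)}{D(\infty,r_j)}=|\delta(u,r_j)|\,D(\infty,u)\leq C_1D_\Gamma\,q(u)^{-2}\leq C_1\eta
\]
with $C_1=C_1(V)$. Choose $\eta$ such that $4C_1\eta<\lambda-2$.
Since $|t_u(\xi)|\leq2$, the curve never reaches $|t_u|=\lambda$, so it stays in $\Gamma$.
Integrating and passing to the limit proves the claim.

\medskip

\underline{Step 2:} The set $\Af_{\rm thin}$ of points of $\Af$ with infinitely many thin convergents has Hausdorff dimension at most $\frac32$.

If $u$ is thin and has denominator $q$, then $|\alpha-u|\leq q^{-2}$, and the arc $\Gamma\cap X_x$ has length $O(1/D_\Gamma)=O(q^{-2})$.
For each $q$, there are $O(q^2)$ pairs $(u,\Gamma)$ by Proposition~\ref{prop-Cells}.
The claim follows because $\sum_qq^2q^{-2t}$ converges for $t>\frac32$.

\medskip

\underline{Step 3:} We show that $\dim_H(\Af\setminus\Af_{\rm thin})\leq\dim_H\Bf_V$.

Fix $\varepsilon>0$. For $N\geq2$, let $\Af_N$ be the set of $(\alpha,\xi)\in\Af$ such that
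\begin{itemize}
\item every active convergent with denominator at least $N$ is thick, and
\item $q_{n+2}\leq q_n^{1+\varepsilon}$ whenever $q_{n+2}\geq N$.
\end{itemize}
These sets cover $\Af\setminus\Af_{\rm thin}$.

Let $W\subseteq[0,1]\times X_2$ have diameter at most $\rho$, where $0<\rho\leq N^{-2}$, and let $(\alpha,\xi)\in\Af_N\cap\Psi^{-1}(W)$.
Take the last $n$ with $q_n<\rho^{-1/2}$.
One of the next two convergents is active. It is a thick convergent $u$ with
\[
\rho^{1+\varepsilon}\leq q(u)^{-2}\leq\rho .
\]
We count the pairs $(u,\Gamma)$ that can arise for the given $W$.
We have $|u-\alpha|\leq\rho$, and distinct fractions with such denominators are at least $\rho^{1+\varepsilon}$ apart. So there are $O(\rho^{-\varepsilon})$ possible $u$.
For a given $u$, the thick wide cells meet $X_2$ in disjoint segments of length $\asymp1/D_\Gamma\gtrsim\rho^{1+\varepsilon}$.
By Step 1, the segment of $\Gamma$ contains $\xi^*$. So there are $O(\rho^{-\varepsilon})$ possible $\Gamma$.

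Now fix $(u,\Gamma)$. The values $t_u(\xi^*)$ lie in an interval of length $O(D_\Gamma\rho)$.
By Step 1, the same holds for the values $t_u(\xi)$.
Since $|\partial_\psi t_u|\gtrsim D_\Gamma$ on the arc $\Gamma\cap X_x$, the points $\xi$ lie in an arc of length $O(\rho)$.

Thus $\Af_N\cap\Psi^{-1}(W)$ is covered by $O(\rho^{-2\varepsilon})$ sets of diameter $O(\rho)$.
Applying this to each member of a fine cover of $\Bf^*$ gives $\dim_H\Af_N\leq\dim_H\Bf_V+2\varepsilon$.
Take the union over $N$ and let $\varepsilon\to0$.

\medskip

Since $\dim_H\Af>\frac32$, Steps 2 and 3 give $\dim_H\Bf_V\geq\dim_H\Af\geq1+\theta/2$.
\end{proof}

\section{Dependence on the coupling}
\label{sect-Coupling}

The following proposition completes the proof of Theorem~\ref{theo-Range}.

\begin{proposi}
\label{prop-Coupling}
The following assertions hold.
\begin{enumerate}[(a)]
\item For all $V>0$, we have $\theta(V)<2$.
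\item We have $\lim_{V\to0}\theta(V)=2$.
\item For $V>12$, we have $\theta(V)\leq1+\frac{12}{V-12}$.
\end{enumerate}
\end{proposi}

\begin{proof}
(a) Let $w(\alpha)$ be the Lebesgue measure of the fibre of $\Bf_V$ over $\alpha$.
As $\Bf_V$ is compact, $w$ is bounded and upper semicontinuous.
It vanishes at irrational $\alpha$, because the fibre is then $\sigma_\alpha$ \cite{BIT91,BBT24} and $|\sigma_\alpha|=0$ \cite{BIST89}.

For $s>2$, let $m_s$ be the measure that gives the mass $(s-2)q(r)^{-s}$ to each $r\in\Q\cap[0,1)$.
An interval $J$ has mass at most $(s-2)\sum_q(q|J|+1)q^{-s}$, which tends to $|J|$ as $s\searrow2$.
So every weak limit of the $m_s$ is dominated by Lebesgue measure. By upper semicontinuity,
\[
\limsup_{s\searrow2}\,(s-2)Z_V(s)\leq\limsup_{s\searrow2}\int w\,dm_s\leq\int_0^1w(\alpha)\,d\alpha=0 .
\]
By Theorem~\ref{theo-Pole}, this excludes $\theta=2$.

\medskip

(b) Fix $(\varphi,\psi)$ and let $V\to0$.
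Then $R\to2$, and Proposition~\ref{prop-Classical}~(d) gives $t_{p/q}\to2\cos(q\psi+p\varphi)$ by induction.
Hence $M(r)\to2\pi^2$ for each $r$. Since $\sum_{r\in[0,1)}q(r)^{-2}$ diverges, $P(2)\to\infty$.

Put $s_1:=\max\{\theta,\frac32\}$.
Lemma~\ref{lem-SecondMoment} gives $P^2\leq C_2(1+P-P')$ on $(s_1,2]$ with an absolute constant $C_2$.
On this interval $P\geq P(2)$. So for small $V$ we have $-P'\geq P^2/(2C_2)$, that is, $(1/P)'\geq1/(2C_2)$.
Integrating gives $2-s_1\leq2C_2/P(2)$, which tends to zero.

\medskip

(c) Let $\infty=v_0,\ldots,v_n=r$ be a chain at $\xi$.
Discarding a set of zero area, we may assume $|t_{v_j}|<2$ for all $j$.
For $1\leq j\leq n-1$, put $l_j:=i(v_{j-1},v_{j+1})\geq2$.
Then $q(v_{j+1})=l_jq(v_j)\pm q(v_{j-1})$, so
\begin{equation}
\label{eq:Denominators}
(l_j-1)\,q(v_j)\leq q(v_{j+1})\leq\tfrac32\,l_j\,q(v_j).
\end{equation}
Let $d_0:=0$, $d_j:=D(\infty,v_j)$ and $e_j:=D(v_j,v_{j+1})$. By \eqref{eq:Neighbors}, $2V\leq e_j\leq2\kappa\leq4V$.
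If $v_j$ is moved to $\infty$, then $v_{j-1}$ and $v_{j+1}$ become integers at distance $l_j$.
So \eqref{eq:SlopeDifference} and Lemma~\ref{lem-Slopes}~(b) give
\[
D(v_{j-1},v_{j+1})\geq\tfrac14\big(l_j-\tfrac4V\big)\,e_{j-1}e_j .
\]
By \eqref{eq:Pluecker}, $d_jD(v_{j-1},v_{j+1})\leq d_{j+1}e_{j-1}+d_{j-1}e_j$. Therefore
\[
d_{j+1}\geq\big(\tfrac12Vl_j-2\big)d_j-2d_{j-1} .
\]
Since $Vl_j>16$, induction gives $d_{j+1}\geq\frac14Vl_jd_j$.
With \eqref{eq:Denominators} and $d_1\geq2V$, this yields
\[
D(\infty,r)\geq2V\,(V/6)^{n-1}q(r).
\]
The $2q(r)$ cells of $(\infty,r)$ are each mapped onto a square of area $16$ by $(t_\infty,t_r)$.
So the set of $\xi$ at which the given path is a chain has area at most $\frac{16}{V}(6/V)^{n-1}$.

Up to integer translations, there are at most $2^{n-1}$ paths with given $l_1,\ldots,l_{n-1}$.
By \eqref{eq:Denominators}, $q(r)\geq\prod_j(l_j-1)$. Hence
\[
P(s)\leq\frac{16}{V}\sum_{n\geq1}\Big(\frac{12\,\zeta(s)}{V}\Big)^{n-1}.
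\]
As $\zeta(s)<s/(s-1)$, this is finite for $s=1+\frac{12}{V-12}$.
\end{proof}

\begin{rem}
The proofs do not give a closed expression for $\theta(V)$, and they do not decide whether $d(V)$ is monotone in $|V|$.
\end{rem}

\begin{thebibliography}{BIST89}

\bibitem[AFH23]{AFH23} M.~Ab\'ert, M.~Fraczyk and B.~Hayes, {\em Growth dichotomy for unimodular random rooted trees}, arXiv:2312.04611.

\bibitem[AN84]{AN84} M.~Aizenman and C.~M.~Newman, {\em Tree graph inequalities and critical behavior in percolation models}, J. Stat. Phys. 36 (1984).

\bibitem[BBL26]{BBL26} R.~Band, S.~Beckus and R.~Loewy, {\em Complete hierarchical structure of the spectral bands in the Kohmoto model}, arXiv:2607.06361.

\bibitem[BBT24]{BBT24} S.~Beckus, J.~Bellissard and Y.~Thomas, {\em Spectral regularity and defects for the Kohmoto model}, arXiv:2410.17722.

\bibitem[Bec26]{Bec26} S.~Beckus, {\em The butterflies' effects}, Habilitation thesis, arXiv:2605.27150.

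\bibitem[BIST89]{BIST89} J.~Bellissard, B.~Iochum, E.~Scoppola and D.~Testard, {\em Spectral properties of one-dimensional quasi-crystals}, Comm. Math. Phys. 125 (1989).

\bibitem[BIT91]{BIT91} J.~Bellissard, B.~Iochum and D.~Testard, {\em Continuity properties of the electronic spectrum of 1D quasicrystals}, Comm. Math. Phys. 141 (1991).

\bibitem[Bow98]{Bow98} B.~H.~Bowditch, {\em Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. 77 (1998).

\bibitem[DG15]{DG15} D.~Damanik and A.~Gorodetski, {\em Almost sure frequency independence of the dimension of the spectrum of Sturmian Hamiltonians}, Comm. Math. Phys. 337 (2015).

\bibitem[DGY16]{DGY16} D.~Damanik, A.~Gorodetski and W.~Yessen, {\em The Fibonacci Hamiltonian}, Invent. Math. 206 (2016).

\bibitem[DT07]{DT07} D.~Damanik and S.~Tcheremchantsev, {\em Upper bounds in quantum dynamics}, J. Amer. Math. Soc. 20 (2007).

\bibitem[Fal85]{Fal85} K.~J.~Falconer, {\em The geometry of fractal sets}, Cambridge University Press, 1985.

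\bibitem[Gol86]{Gol86} W.~M.~Goldman, {\em Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986).

\bibitem[Gol03]{Gol03} W.~M.~Goldman, {\em The modular group action on real $SL(2)$-characters of a one-holed torus}, Geom. Topol. 7 (2003).

\bibitem[ICF26]{ICF26} {\em Invariant cone field for Sturmian trace maps}, preprint, arXiv:2612.41141.

\bibitem[JL26]{JL26} S.~Jang and A.~Luna, {\em Almost-sure constancy for the dimensions of the spectra of bounded-type Sturmian Hamiltonians}, arXiv:2612.34690.

\bibitem[KKT83]{KKT83} M.~Kohmoto, L.~P.~Kadanoff and C.~Tang, {\em Localization problem in one dimension: mapping and escape}, Phys. Rev. Lett. 50 (1983).

\bibitem[LQW14]{LQW14} Q.-H.~Liu, Y.-H.~Qu and Z.-Y.~Wen, {\em The fractal dimensions of the spectrum of Sturm Hamiltonian}, Adv. Math. 257 (2014).

\bibitem[Mar54]{Mar54} J.~M.~Marstrand, {\em The dimension of Cartesian product sets}, Proc. Cambridge Philos. Soc. 50 (1954).

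\bibitem[OK85]{OK85} S.~Ostlund and S.~Kim, {\em Renormalization of quasiperiodic mappings}, Phys. Scripta T9 (1985).

\bibitem[Pat76]{Pat76} S.~J.~Patterson, {\em The limit set of a Fuchsian group}, Acta Math. 136 (1976).

\bibitem[Ray95]{Ray95} L.~Raymond, {\em A constructive gap labelling for the discrete Schr\"odinger operator on a quasiperiodic chain}, preprint, 1995.

\bibitem[Reu19]{Reu19} C.~Reutenauer, {\em From Christoffel words to Markoff numbers}, Oxford University Press, 2019.

\bibitem[Sul79]{Sul79} D.~Sullivan, {\em The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. Inst. Hautes \'Etudes Sci. 50 (1979).

\bibitem[TWZ08]{TWZ08} S.~P.~Tan, Y.~L.~Wong and Y.~Zhang, {\em End invariants for $SL(2,\mathbb C)$ characters of the one-holed torus}, Amer. J. Math. 130 (2008).

\end{thebibliography}

\end{document}
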